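\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\F}{\mathcal F}

\begin{document}

\title[Embedding Diffusions without Extra Randomness]{Embedding One--Dimensional Diffusions in Brownian Motion without Extra Randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We determine which one--dimensional diffusions with generalized drift are time changes of a Brownian motion by stopping times of its natural filtration. Such a time change exists if and only if the drift measure is absolutely continuous. The construction is an infinite composition of Skorokhod embeddings, each of which erases loops from a Brownian path. The converse follows from a necessary condition which holds for all continuous semimartingales.
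\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}
In this paper we solve, for one--dimensional diffusions, the problem of embedding a process in Brownian motion without extra randomness. Given a Brownian motion $B$ and a process $X$, one looks for an increasing family $\tau$ of stopping times of the \emph{natural} filtration of $B$ such that
\begin{equation}\label{1.1}
(B_{\tau_t})_{t\geq 0}\ \text{ has the same law as }\ (X_t)_{t\geq 0}.
\end{equation}
Our targets are the regular diffusions of the form
\begin{equation}\label{1.2}
X_t=M_t+\int L^x_t(X)\,\mu(dx).
\end{equation}
Here $M$ is a continuous local martingale, $L^x(X)$ is the symmetric local time, and the drift measure $\mu$ is a signed Radon measure with atoms in $(-1,1)$. The speed measure is arbitrary. The equation $dX=b(X)dt+\sigma(X)dW$ corresponds to $\mu(dx)=b(x)\sigma^{-2}(x)dx$.

Monroe \cite{M1,M2} proved that, if the filtration may be enlarged, then (\ref{1.1}) is solvable exactly when $X$ is a semimartingale. Vidmar and Warren \cite{VW} ask when the enlargement can be avoided. They study regenerative time changes, which embed L\'evy processes. They show that in the natural filtration such time changes cannot embed a L\'evy process with a Brownian component, other than a multiple of Brownian motion. Thus, within that class, even a constant drift added to a Brownian motion requires extra randomness. Their theorem does not apply to general time changes.

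We prove that for the diffusion (\ref{1.2}), the problem (\ref{1.1}) has a solution in the natural filtration if and only if $\mu$ is absolutely continuous. So every non--exploding equation which satisfies the Engelbert--Schmidt conditions can be embedded. On the other hand, a drift measure with an atom or with a Cantor part cannot be produced by any non--randomized time change.

The idea is as follows. A time change with a continuous result can only erase loops from the Brownian path, and all the drift comes from the erased loops. We erase loops by reflecting the path on a hidden barrier. The drift created in this way is singular in time, but it becomes constant once the barrier is averaged out. A splitting argument then gives every law which is locally absolutely continuous with respect to Wiener measure. An integrable drift need not have such a law, and we reach it by composing infinitely many embeddings. For the converse we observe that drift carried by a Lebesgue null set of levels does not depend on the filtration. Hence it cannot arise by averaging. We then show, by comparing two correlated Brownian motions, that loops cannot be erased at the rate which such a drift would require.

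The embedding of a single random variable is the classical Skorokhod problem. It has many non--randomized solutions, see the survey \cite{Ob}. For a continuous local martingale, the Dambis--Dubins--Schwarz time change solves (\ref{1.1}) when the martingale is pure in the sense of \cite{DS}, and this covers $\mu=0$. Our barrier combines the Brownian version of Burke's theorem \cite{HW,OY} with a perturbed Tanaka equation of the kind studied in \cite{FIKP,Pr}. The splitting is in the spirit of \cite{Nu}. The method of correlated Brownian motions is due to Tsirelson \cite{T}. It was developed in \cite{BEKSY,EY} and applied to time changes in \cite{VW}. Atoms of $\mu$ are excluded by a reduction to Tsirelson's theorem on triple points. A Cantor part produces no triple point, and for it we need Lemma \ref{lem5.4}. When the measure in that lemma is Lebesgue measure, it expresses the known obstruction to a strong solution for sticky Brownian motion \cite{W,VW}.

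Section \ref{sec:2} contains the definitions and the main result, Theorem \ref{thm2.1}. In Section \ref{sec:3} we embed absolutely continuous laws, with a bound on the erased time. Section \ref{sec:4} proves the two directions of Theorem \ref{thm2.1}. The lemmas on correlated Brownian motions are proved in Section \ref{sec:5}, and Section \ref{sec:6} gives examples.

\section{Preliminaries and Main Result}\label{sec:2}
Let $B$ be a standard Brownian motion and let $\F$ be the usual augmentation of its natural filtration. A \emph{time change} is a nondecreasing, right--continuous family $\tau=(\tau_t)_{t\geq0}$ of finite stopping times. A continuous process $X$ with $X_0=0$ is \emph{strongly embeddable} if (\ref{1.1}) holds for some time change of $\F$. As in \cite{VW}, the definition does not require $\tau_0=0$.

We use three standard operations.

\emph{Composition.} Let $\tau$ be a time change of $\F$ and $\theta$ a time change of $(\F_{\tau_t})$. Then $\tau\circ\theta$ is a time change of $\F$. This applies when $\theta$ is a time change of the natural filtration of $B_\tau$.

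\emph{Concatenation.} Let $T$ be a finite stopping time of $(\F_{\tau_t})$. Let $\tau'$ be a time change for the Brownian motion $B_{\tau_T+\cdot}-B_{\tau_T}$, which may depend measurably on a parameter known at time $\tau_T$. Then the family equal to $\tau_t$ for $t<T$, and to $\tau_T+\tau'_{t-T}$ for $t\geq T$, is a time change.

\emph{Seeds.} A seed is a random element of a Polish space which is independent of $B$. A \emph{seeded} time change is a time change of $\F$ enlarged at time zero by a seed. A seed can be extracted from $B$ itself. Indeed, let $\eta>0$ and let $e_\eta$ be the first zero of $B$ after time $\eta$. Then $B_\eta$ is independent of the Brownian motion $B_{e_\eta+\cdot}$, and a suitable function of $B_\eta$ has the law of any given seed. Thus a seeded time change gives a time change of $\F$ which embeds the same law, at the price of an initial loop of duration $e_\eta$. Observe that $e_\eta\to0$ in probability as $\eta\downarrow0$.

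Next, we describe the diffusions. Let $J\ni0$ be an open interval. Let $X$ be a regular diffusion on $J$, with infinite lifetime and $X_0=0$, and let $s$ be its scale function, with $s(0)=0$. Recall that, in law,
\begin{equation}\label{2.1}
s(X_t)=\beta_{\gamma_t},
\end{equation}
where $\beta$ is a Brownian motion and $\gamma$ is the inverse of the additive functional of $\beta$ defined by the speed measure. Each $\gamma_t$ is a stopping time of $\beta$, smaller than the exit time of $\beta$ from $s(J)$. We assume that
\begin{equation}\label{2.2}
s(x)=\int_0^xp(y)\,dy,\quad\text{where $\log p$ is locally of bounded variation on $J$,}
\end{equation}
and we take $p$ right--continuous. Then $s$ and $s^{-1}$ are locally differences of convex functions, and so $X$ is a semimartingale. Since $s(X)$ is a local martingale, the symmetric It\^o--Tanaka formula gives (\ref{1.2}) with
\[
\mu(dx)=-\frac{dp(x)}{p(x)+p(x-)}.
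\]
Every signed Radon measure on $J$ with atoms in $(-1,1)$ is of this form, see \cite{LG}.

We now state our main result.

\begin{thm}\label{thm2.1}
Let $X$ be a diffusion which satisfies (\ref{2.2}). The following are equivalent.
\begin{itemize}
\item[(a)] $X$ is strongly embeddable.
\item[(b)] $X$ is strongly embeddable by a time change with $\tau_0=0$.
\item[(c)] The drift measure $\mu$ is absolutely continuous.
\end{itemize}
\end{thm}

The two directions rest on results which do not need the Markov property.

\begin{thm}\label{thm2.2}
A process whose law on every bounded time interval is absolutely continuous with respect to Wiener measure is strongly embeddable.
\end{thm}

For a continuous semimartingale $X$ we write
\[
L^{x\pm}_t(X)=\lim_{\epsilon\downarrow0}\frac1\epsilon\int_0^t\I_{0<\pm(X_u-x)<\epsilon}\,d\langle X\rangle_u,
\qquad L^x=\tfrac12(L^{x+}+L^{x-}).
\]

\begin{thm}\label{thm2.3}
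Let $X$ be a strongly embeddable continuous semimartingale, and let $A$ be its finite variation part in its natural filtration.
\begin{itemize}
\item[(i)] Let $\rho$ be a finite atomless measure on $\R$ which is singular with respect to Lebesgue measure. Then, almost surely, the measures $|dA_t|$ and $\int\rho(dx)\,dL^x_t(X)$ on $\R_+$ are mutually singular.
\item[(ii)] For every $x\in\R$, almost surely,
\[
dL^{x+}(X)\wedge dL^{x-}(X)\wedge|dL^{x+}(X)-dL^{x-}(X)|=0.
\]
\end{itemize}
\end{thm}

\begin{rem}
A diffusion on $J$ is a semimartingale if and only if $s^{-1}$ is locally a difference of convex functions \cite{CJPS}. Among these diffusions, (\ref{2.2}) excludes only those for which a one--sided derivative of $s^{-1}$ vanishes somewhere. We do not construct embeddings for them, nor for diffusions with accessible boundary points, although Theorem \ref{thm2.3} still applies. The question of \cite{VW} about pure jump L\'evy processes is not treated here.
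\end{rem}

\section{Skorokhod Embedding of Absolutely Continuous Laws}\label{sec:3}
We need the Brownian version of Burke's theorem (\cite{HW}, see also \cite{OY}), in the following form. Let $W,\hat W$ be standard Brownian motions and let $\xi$ be exponential with mean one, all independent. Let $K$ be the Skorokhod regulator which keeps $\xi+W_t-\hat W_t-t+K_t$ nonnegative. Then $W_t+K_t-t$ is a standard Brownian motion in its own filtration.

We begin with a constant drift.

\begin{lem}\label{lem3.1}
For every $b\in\R$ there is a seeded time change $\tau$, depending measurably on $b$, such that $B_\tau$ is a Brownian motion with drift $b$. Moreover, $\tau_0=0$, the process $\tau_t-t$ is nondecreasing, and
\begin{equation}\label{3.1}
\E\big[1-e^{-\lambda(\tau_t-t)}\big]\leq\sqrt{2\lambda}\,|b|\,t,\qquad\lambda,t>0.
\end{equation}
\end{lem}

\begin{proof}
For $b=0$ take $\tau_t=t$. It is enough to treat $b=1$. Indeed, for $b\neq0$ we apply that case to the Brownian motion $bB_{\cdot/b^2}$, and replace the resulting $\tau$ by $b^{-2}\tau_{b^2t}$.

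The seed consists of a Brownian motion $\hat B$ and an independent exponential variable $\xi$ with mean one. Put $f=\I_{(0,\infty)}$ and consider
\begin{equation}\label{3.2}
\Xi_u=\xi+B_u-\int_0^uf(\Xi_v)\,(d\hat B_v+dv).
\end{equation}
We show that (\ref{3.2}) has a strong solution. The argument is that of \cite{FIKP,Pr}, and we include it for completeness.

Let $\Xi$ be a weak solution of $d\Xi=\sqrt{1+f(\Xi)}\,d\beta-f(\Xi)du$, and let $\hat\beta$ be an independent Brownian motion. Put $(dB,d\hat B)=(d\beta+d\hat\beta,\,d\hat\beta-d\beta)/\sqrt2$ on $\{\Xi>0\}$, and $(dB,d\hat B)=(d\beta,d\hat\beta)$ elsewhere. This is a weak solution of (\ref{3.2}).

Let $\Xi,\Xi'$ be two solutions with the same $(\xi,B,\hat B)$, and put $\Delta=\Xi-\Xi'$. For $a\in[0,1]$, the process $\Xi^a=\Xi'+a\Delta$ has a drift bounded by one, and $du\leq d\langle\Xi^a\rangle_u\leq2du$. On $\{\Delta>0\}$ we have $d\langle\Delta\rangle_u=(f(\Xi_u)-f(\Xi'_u))du$. With $f_n(x)=(nx)^+\wedge1$, Fatou's lemma and the occupation formula give
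\[
\E\int_0^t\I_{\Delta>0}\frac{d\langle\Delta\rangle}{\Delta}
\leq\liminf_n\int_0^1\E\int_0^tf_n'(\Xi^a_u)\,du\,da
\leq\sup_{a,x}\E L^x_t(\Xi^a)<\infty .
\]
Hence $L^{0+}(\Delta)=0$, by Lemma IX.3.3 in \cite{RY}. The drift of $\Delta$ is nonpositive on $\{\Delta>0\}$, so Tanaka's formula yields $\E\Delta_t^+=0$. By symmetry $\Delta=0$. From the Yamada--Watanabe theorem, $\Xi$ is adapted to $(\xi,B,\hat B)$.

The diffusion $\Xi$ is recurrent, and so $\int_0^\infty f(\Xi_u)du=\infty$. Let $\tau$ be the right--continuous inverse of $\int_0^\cdot f(\Xi_u)du$. It is a seeded time change, with $\tau_0=0$ and $\Xi_{\tau_t}\geq0$. Also $\tau_t-t=\Gamma_{\tau_t}$, where $\Gamma_u=\int_0^u\I_{\Xi_v\leq0}dv$. By L\'evy's theorem,
\[
W_t=\int_0^{\tau_t}f(\Xi)\,dB\quad\text{and}\quad\hat W_t=\int_0^{\tau_t}f(\Xi)\,d\hat B
\]
are independent Brownian motions, independent of $\xi$. Put $K_t=\frac12L^{0+}_{\tau_t}(\Xi)$. Tanaka's formulas for $\Xi^+$ and $\Xi^-$ give
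\[
\Xi_{\tau_t}=\xi+W_t-\hat W_t-t+K_t,\qquad\int_0^{\tau_t}\I_{\Xi\leq0}\,dB=K_t .
\]
The process $\Xi_\tau$ is continuous, and $K$ increases only on its zero set. Thus $K$ is the Skorokhod regulator. By Burke's theorem, $B_\tau=W+K$ is a Brownian motion with drift one. In particular $\E K_t=t$.

Finally, by It\^o's formula, the bounded process $\exp(-\lambda\Gamma-\sqrt{2\lambda}\,\Xi^-)$ is a local martingale minus $\frac12\sqrt{2\lambda}\int e^{-\lambda\Gamma}dL^{0+}(\Xi)$. Stopping at $\tau_t$ we get $\E e^{-\lambda(\tau_t-t)}\geq1-\sqrt{2\lambda}\,\E K_t$, which is (\ref{3.1}).
\end{proof}

The next result contains Theorem \ref{thm2.2}. For the canonical process $X$ we write $\mathcal E(h)=\exp(\int h\,dX-\frac12\int h^2du)$.

\begin{prop}\label{prop3.2}
Let $Q$ be a law on $C(\R_+)$ which is locally absolutely continuous with respect to Wiener measure, with density process $D$. There is a seeded time change $\tau$ such that $B_\tau$ has law $Q$, $\tau_0=0$, and $\tau_t-t$ is nondecreasing.

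Suppose that $D=\mathcal E(h)$ with $h$ bounded and predictable, and let $t_0>0$ and $\eta\in(0,1)$. Then $\tau$ can be chosen so that for all $t\leq t_0$ and $\lambda>0$,
\begin{equation}\label{3.3}
\E\big[1-e^{-\lambda(\tau_t-t)}\big]\leq\sqrt{2\lambda}\Big(E_Q\int_0^t|h_u|\,du+\eta\Big)+\eta .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: step drifts.} Consider $[0,1]^{\mathbb N}\times C(\R_+)$, with coordinates $U=(U_n)$ and $X$. Let $\mathbf P$ be the product of the Lebesgue measures and Wiener measure, with expectation $\mathbf E$. Let $\mathcal G$ be the augmented filtration of $X$, enlarged at time zero by $U$. Every $\mathcal G$--martingale is, up to its initial value, a stochastic integral with respect to $X$.

A \emph{step drift} is a process $b=\sum_{i<k}b_i\I_{(S_i,S_{i+1}]}$, where $0=S_0\leq\dots\leq S_k$ are bounded stopping times and $b_i$ is bounded and $\mathcal G_{S_i}$--measurable. We attach to $b$ a seeded time change on $[0,S_k]$ by concatenation. The seed consists of $U$ and a sequence of independent copies of the seed from Lemma \ref{lem3.1}. At time $S_i$ we evaluate $b_i$ on $U$ and the path produced so far. We then run Lemma \ref{lem3.1} with drift $b_i$ and an unused copy of its seed, until time $S_{i+1}$.

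By induction and Girsanov's theorem, the law of $(U,B_\tau)$ on $\mathcal G_{S_k}$ has density $\mathcal E(b)_{S_k}$ with respect to $\mathbf P$. All the laws which occur here are locally equivalent to $\mathbf P$, so the choice of versions of $b_i$ and $S_i$ does not matter. If the $S_i$ are deterministic, then (\ref{3.1}) and the subadditivity of $1-e^{-\lambda x}$ give
\begin{equation}\label{3.4}
\E\big[1-e^{-\lambda(\tau_t-t)}\big]\leq\sqrt{2\lambda}\;\mathbf E\Big[\mathcal E(b)_{S_k}\int_0^t|b_u|\,du\Big],\qquad t\leq S_k.
\end{equation}

\emph{Step 2: splitting.} Fix $t_0>0$ and $\eta\in(0,1)$, and for $n\geq1$ put $t_n=nt_0$ and $\epsilon_n=2^{-n}\eta$. Start from $D^0=D$, $T_0=0$ and $b^0=0$. We construct nonnegative martingales $D^n$, stopping times $T_{n-1}\leq T_n\leq t_n$, and step drifts $b^n$ on $[0,T_n]$ which extend one another. They depend only on $U_1,\dots,U_n$ and $X$, and satisfy
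\begin{equation}\label{3.5}
\mathbf E[D^n_t\,|\,X]=D_t,\qquad D^n=\mathcal E(b^n)\text{ on }[0,T_n],\qquad
\mathbf E[D^n_{T_n};\,T_n<t_n]\leq2\epsilon_n .
\end{equation}

Suppose that stage $n-1$ is complete. Write $T=T_{n-1}$ and $\epsilon=\epsilon_n$. Since $D^{n-1}_T>0$, we may define $R_t=D^{n-1}_t/D^{n-1}_{t\wedge T}$. There is a bounded simple predictable process $a$, not involving $U_n,U_{n+1},\dots$, such that $Z=\mathcal E(a\I_{(T,t_n]})$ satisfies
\begin{equation}\label{3.6}
\mathbf E\big[D^{n-1}_T|Z_{t_n}-R_{t_n}|\big]\leq\epsilon^2 .
\end{equation}
To see this, replace $R$ by $(1-\delta)R+\delta$, stopped when it reaches $1/\delta$. This bounded martingale is bounded away from zero, so it is the stochastic exponential of a square integrable integrand. Approximate the integrand by simple processes and let $\delta\downarrow0$. We obtain processes $Z$ with $Z_{t_n}\to R_{t_n}$ in probability. Both $D^{n-1}_TZ_{t_n}$ and $D^{n-1}_TR_{t_n}$ have mean one, and so (\ref{3.6}) follows from Scheff\'e's lemma.

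Set
\[
S=t_n\wedge\inf\{t\geq T:R_t\leq(1-\epsilon)Z_t\}.
\]
On $[0,S]$ we have $R\geq(1-\epsilon)Z>0$. Define
\[
(N,T_n)=\begin{cases}(Z,\,S)&\text{if }U_n\leq1-\epsilon,\\[2pt]
\big(\epsilon^{-1}(R-(1-\epsilon)Z),\,T\big)&\text{if }U_n>1-\epsilon,\end{cases}
\]
and
\[
D^n_t=D^{n-1}_t\,\frac{N_{t\wedge S}}{R_{t\wedge S}},\qquad b^n=b^{n-1}+a\I_{(T,T_n]} .
\]
The ratio $N/R$ lies in $[0,1/\epsilon]$ on $[0,S]$, and it equals one on $[0,T]$. Up to time $S$, the process $D^n_t=D^{n-1}_{t\wedge T}N_t$ is a martingale. After time $S$ it is a bounded $\mathcal G_S$--measurable multiple of $D^{n-1}$. Hence $D^n$ is a martingale.

The average of $N$ over $U_n$ is $R$, which gives the first property in (\ref{3.5}). The second is clear. On $\{S<t_n\}$ we have $\epsilon Z_S=Z_S-R_S$. Thus, by optional stopping and (\ref{3.6}),
\[
\mathbf E[D^n_{T_n};\,T_n<t_n]\leq\epsilon+\epsilon^{-1}\mathbf E\big[D^{n-1}_T|Z_S-R_S|\big]\leq2\epsilon,
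\]
which is the third.

\emph{Step 3: conclusion.} The time changes attached to the $b^n$ extend one another. Together they define $\tau$ up to time $\sup_nT_n$. By (\ref{3.5}), $\PP(T_n<t_n)\leq2\epsilon_n$, and so almost surely $T_n=t_n$ for all large $n$. Thus $\tau$ is defined and finite on $\R_+$. Let $E$ be a Borel set of paths which depends only on $[0,t]$. For $t_n\geq t$,
\[
\PP(B_\tau\in E,\,T_n=t_n)=\mathbf E[D^n_{t_n};\,X\in E,\,T_n=t_n]\leq Q(E).
\]
We conclude that $\PP(B_\tau\in E)\leq Q(E)$. The same holds for the complement of $E$, so $B_\tau$ has law $Q$.

Now let $D=\mathcal E(h)$ with $h$ bounded. At stage one we may take $a$ bounded by $\sup|h|$ and arbitrarily close to $h$ in $L^2(\mathbf P\otimes du)$ on $[0,t_0]$. Then, besides (\ref{3.6}),
\[
\mathbf E\Big[\mathcal E(a)_{t_0}\int_0^t|a_u|\,du\Big]\leq E_Q\int_0^t|h_u|\,du+\eta,\qquad t\leq t_0 .
\]
Outside an event of probability $2\epsilon_1=\eta$, the time change $\tau$ agrees on $[0,t_0]$ with the one attached to $a$. So (\ref{3.3}) follows from (\ref{3.4}).
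\end{proof}

\section{Proof of Theorem \ref{thm2.1}}\label{sec:4}
The implication (b)$\Rightarrow$(a) is trivial.

\subsection{Proof of the implication (c)$\Rightarrow$(b)}
Let $r$ be an increasing homeomorphism of $\R$ with $r(0)=0$. We say that a time change $\theta$ of $\F$ \emph{realizes} $r$ if $\theta_0=0$ and $r(B_\theta)$ has the law of a standard Brownian motion. Since the output is again a Brownian motion, realizations can be composed.

Let $\mathcal R$ be the set of $C^2$ functions $r$ with $r(0)=0$, $r'(0)=1$ and $r'>0$, for which $(\log r')'$ has compact support in $\R\setminus\{0\}$. Put $\|r\|=\int|(\log r')'|\,dx$.

\begin{lem}\label{lem4.1}
Every $r\in\mathcal R$ is realized by some $\theta$. For every $\delta\in(0,1)$ there is $\epsilon(\delta)>0$ such that, if $\|r\|\leq\epsilon(\delta)$, then $\theta$ can be chosen with
\begin{gather}
\PP(\theta_t>(1+\delta)t)\leq\delta\quad\text{for every }t\leq1/\delta,\label{4.1}\\
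\PP\Big(\sup_{t\leq1/\delta}|r(B_{\theta_t})-B_t|>\delta\Big)\leq\delta.\label{4.2}
\end{gather}
\end{lem}

\begin{proof}
Put $b=-\frac12(\log r')'$ and consider the diffusion $dZ=b(Z)dt+dW$. Then $r(Z)$ is a martingale. Choose $d>0$ with $b=0$ on $[-d,d]$, and let $T$ be the exit time of $B$ from $(-d,d)$.

We embed $Z$, started at zero, as follows. For $t<T$ put $\tau_t=t$. At time $T$ extract a seed, using a loop of duration $e_\eta$. Then continue with the time change $\tau'$ which Proposition \ref{prop3.2} gives for the increments of $Z$ started at $B_T=\pm d$, with parameters $t_0=2/\delta$ and $\eta$. This is a time change of $\F$, and
\begin{equation}\label{4.3}
0\leq\tau_t-t\leq\I_{T\leq t}\,(e_\eta+\tau'_t-t).
\end{equation}
Write $Z=B_\tau$, and let $\gamma$ be the inverse of $\int_0^\cdot r'(Z_u)^2du$. By the Dambis--Dubins--Schwarz theorem, $\theta=\tau\circ\gamma$ realizes $r$.

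Let $\|r\|\leq\epsilon\leq1$. Then $e^{-\epsilon}\leq r'\leq e^\epsilon$ and $e^{-2\epsilon}t\leq\gamma_t\leq e^{2\epsilon}t$. For any starting point of $Z$,
\[
\E L^x_t(Z)=\frac{\E L^{r(x)}_t(r(Z))}{r'(x)}\leq e^{\epsilon}\,\E|r(Z_t)-r(Z_0)|\leq e^{2\epsilon}\sqrt t .
\]
By the occupation formula, $\E\int_0^t|b(Z_u)|du\leq4\epsilon\sqrt t$. Taking $\lambda=4/(\delta t)$ in (\ref{3.3}) we obtain
\begin{equation}\label{4.4}
\PP(\tau'_t-t>\delta t/4)\leq\frac{23\epsilon}{\sqrt\delta}+2\eta\Big(\sqrt{\frac8{\delta t}}+1\Big),\qquad t\leq t_0 .
\end{equation}
Suppose that $\epsilon\leq\delta^{3/2}/50$, and choose $t_*>0$ with $\PP(T\leq t_*)\leq\delta$. For $\eta$ small enough, (\ref{4.3}) and (\ref{4.4}) give
\[
\PP(\tau_t>(1+\delta/2)t)\leq\delta
\]
for all $t\in[t_*,t_0]$. For $t\leq t_*$ the same bound follows from (\ref{4.3}) alone. Since $\theta_t\leq\tau_{e^{2\epsilon}t}$, we get (\ref{4.1}) as soon as $e^{2\epsilon}(1+\delta/2)\leq1+\delta$.

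We also have $\theta_t\geq e^{-2\epsilon}t$. Apply (\ref{4.1}), with a much smaller number in place of $\delta$, at the points of a fine finite grid in $[0,1/\delta]$. As $\theta$ is monotone, $\sup_{t\leq1/\delta}|\theta_t-t|$ can be made arbitrarily small in probability by taking $\epsilon$ small, uniformly in $r$. Moreover $|r(x)-x|\leq(e^\epsilon-1)|x|$. Together with the continuity of $B$, this gives (\ref{4.2}).
\end{proof}

The threshold $\epsilon(\delta)$ involves only the total variation of $\log r'$. This is what allows us to reach integrable drifts.

\begin{lem}\label{lem4.2}
Let $s(x)=\int_0^xp(y)dy$, where $p(0)=1$ and $\log p$ is absolutely continuous on $\R$, with an integrable derivative. Then $s$ is realized by some time change.
\end{lem}

\begin{proof}
Put $\delta_k=2^{-k}$, and choose $s_k\in\mathcal R$ with
\[
\int|(\log s_k')'-(\log p)'|\,dx\leq\tfrac12\min\big(\delta_k,\epsilon(\delta_k),\epsilon(\delta_{k+1})\big).
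\]
Then $s_k^{-1}\to s^{-1}$ locally uniformly. Let $r_1=s_1$ and $r_k=s_k\circ s_{k-1}^{-1}$ for $k\geq2$. Since $\log r_k'=(\log s_k'-\log s_{k-1}')\circ s_{k-1}^{-1}$, we have $r_k\in\mathcal R$ and $\|r_k\|\leq\epsilon(\delta_k)$ for $k\geq2$.

Put $B^0=B$. Given the Brownian motion $B^{k-1}$, let $\theta^k$ be the time change of its natural filtration which Lemma \ref{lem4.1} provides for $r_k$, with $\delta=\delta_k$ if $k\geq2$. Put $B^k=r_k(B^{k-1}_{\theta^k})$. Then $\sigma^k=\theta^1\circ\dots\circ\theta^k$ is a time change of $\F$, with $\sigma^k_0=0$, and
\[
s_k(B_{\sigma^k})=B^k .
\]
By (\ref{4.2}) and the Borel--Cantelli lemma, $B^k$ converges almost surely, locally uniformly, to a Brownian motion $\beta$. Hence, almost surely,
\begin{equation}\label{4.5}
B_{\sigma^k_t}\longrightarrow s^{-1}(\beta_t)\quad\text{for all }t .
\end{equation}

Define the nondecreasing family of stopping times $\sigma_t=\liminf_k\sigma^k_t$. Fix $t>0$ and integers $k>K\geq1$ with $2t\leq2^K$. Put $u_k=t$ and $u_{j-1}=(1+\delta_j)u_j$ for $K<j\leq k$, so that $u_K\leq2t$. By (\ref{4.1}), with probability at least $1-2^{-K}$ we have $\theta^j_{u_j}\leq u_{j-1}$ for all $K<j\leq k$. On this event $\sigma^k_t\leq\sigma^K_{2t}$. By Fatou's lemma, this inequality holds for infinitely many $k$ with probability at least $1-2^{-K}$. Thus
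\begin{equation}\label{4.6}
\PP(\sigma_t\leq\sigma^K_{2t})\geq1-2^{-K}.
\end{equation}
Letting $K\to\infty$, we see that $\sigma_t$ is finite. Letting first $t\downarrow0$ and then $K\to\infty$, we see that $\sigma_{0+}=0$.

For each path and each $t$, pass to a subsequence along which $\sigma^k_t\to\sigma_t$. Then (\ref{4.5}) gives $B_{\sigma_t}=s^{-1}(\beta_t)$. The right side is continuous in $t$, so the time change $(\sigma_{t+})$ realizes $s$.
\end{proof}

Now assume (c), so that $\log p$ is locally absolutely continuous on $J$. Let $J_n\uparrow J$ be compact intervals which contain $0$ in their interior. Let $\tilde s_n$ be the $C^1$ function which equals $s$ on $J_n$ and is affine on each side of $J_n$. For $x\in J_n$, Lemma \ref{lem4.2} applies to
\[
y\mapsto\big(\tilde s_n(x+y)-s(x)\big)/p(x).
\]
After a linear change of time, we obtain a time change $\theta$, with $\theta_0=0$, such that $\tilde s_n(x+B_\theta)$ is a Brownian motion started at $s(x)$.

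Use this with $n=1$ and $x=0$ until the embedded path reaches an endpoint of $J_1$. From there use it with $n=2$ until the path reaches an endpoint of $J_2$, and so on. Concatenation gives stopping times $\sigma_t$, with $\sigma_0=0$, such that $\beta=s(B_\sigma)$ is a Brownian motion up to its exit time from $s(J)$.

Let $\gamma$ be as in (\ref{2.1}), and let $\zeta_n$ be the exit time of $\beta$ from the interior of $s(J_n)$. The stopping times $\sigma_{\gamma_t\wedge\zeta_n}$ are equal to $\tau_t:=\sigma_{\gamma_t}$ for all large $n$. Hence $\tau$ is a time change of $\F$ with $\tau_0=0$, and $B_\tau=s^{-1}(\beta_\gamma)$ has the law of $X$. This proves (b). \qed

\subsection{Proof of the implication (a)$\Rightarrow$(c)}
We first prove Theorem \ref{thm2.3}, using the lemmas of Section \ref{sec:5}.

\begin{proof}[Proof of Theorem \ref{thm2.3}]
We may assume that $X=B_\tau$ for a time change $\tau$ of $\F$. Put $\tau_{0-}=0$ and $C_u=\inf\{t:\tau_t\geq u\}$, and define
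\[
Y_u=X_{C_u}=B_{\tau_{C_u-}} .
\]
If $\tau_\infty<\infty$, we understand that $Y=B_{\tau_\infty}$ after $\tau_\infty$. The process $Y$ is continuous and $\F$--adapted, and $Y_\tau=X$. It is constant on each interval $[\tau_{t-},\tau_t]$ and on $[\tau_\infty,\infty)$. Outside the interiors of these intervals, $Y=B$. In particular, $Y$ is constant on every interval on which $Y\neq B$.

Thus $(B-Y)^+$ and $(B-Y)^-$ are loop processes in the sense of Section \ref{sec:5}. By Lemma \ref{lem5.1},
\[
(B-Y)^\pm=\pm\int\I_{\pm(B-Y)>0}\,dB+\ell^\pm,
\]
where $\ell^\pm$ are continuous and nondecreasing. Both are constant on the intervals on which $B\neq Y$. Hence $Y$ is a semimartingale, and
\begin{equation}\label{4.7}
Y=\int\I_{Y=B}\,dB+\ell^--\ell^+ .
\end{equation}
Since $d\langle Y\rangle_u=\I_{Y_u=B_u}du$, we have
\begin{equation}\label{4.8}
dL^{x\pm}(Y)\leq dL^x(B),\qquad x\in\R .
\end{equation}

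As $Y$ is constant across the jumps of $\tau$, Proposition V.1.5 in \cite{RY} applies. It shows that $X$ is a semimartingale of $(\F_{\tau_t})$, that $L^{x\pm}(X)=L^{x\pm}(Y)\circ\tau$, and that for bounded Borel $f$,
\begin{equation}\label{4.9}
\int_0^tf(X)\,dX=\int_0^{\tau_t}f(Y)\,dY .
\end{equation}
The left side of (\ref{4.9}) has the same value in the natural filtration of $X$. For continuous $f$ this is seen from Riemann sums, and the general case follows by a monotone class argument.

(i) Let $E$ be a Lebesgue null Borel set which carries $\rho$, and take $f=\I_E$ in (\ref{4.9}). By the occupation formula, the martingale parts vanish on both sides. Hence
\[
\int_0^t\I_E(X)\,dA=\int_0^{\tau_t}\I_E(Y)\,(d\ell^--d\ell^+).
\]
By Lemma \ref{lem5.4}, both $d\ell^+$ and $d\ell^-$ are singular with respect to $\int\rho(dx)dL^x(B)$. By (\ref{4.8}), they are singular with respect to $\int\rho(dx)dL^x(Y)$. The processes $\int\I_E(Y)(d\ell^--d\ell^+)$ and $L^x(Y)$ are constant across the jumps of $\tau$, so the singularity is preserved by the time change. Thus $\I_E(X)|dA|$ is singular with respect to $\int\rho(dx)dL^x(X)$. The latter measure is carried by $\{X\in E\}$, and (i) follows.

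(ii) It is enough to prove the statement for $Y$. Put
\[
H^1=(B-x)^+,\qquad H^2=\I_{Y=x}(B-x)^-,\qquad H^3=\I_{Y\neq x}(B-x)^- .
\]
At any time, at most one of these is positive. Let $g_u$ be the last zero of $(B-Y)^-$ before $u$. Then $H^2=\I_{B_g=x}(B-Y)^-$. By (\ref{5.1}), $H^2$ is a loop process with increasing part $\ell^2=\int\I_{Y=x}d\ell^-$. Consequently $H^3=(B-x)^--H^2$ is continuous, and so it is a loop process too. Denote by $\ell^1,\ell^3$ the increasing parts of $H^1,H^3$.

From (\ref{4.8}) we have $dL^{x+}(Y)\leq2d\ell^1$. On $\{Y=B<x\}$ we have $H^3=x-Y$, and therefore
\[
dL^{x-}(Y)\leq dL^{0+}(H^3)=2d\ell^3 .
\]
By (\ref{4.7}) and Theorem VI.1.7 in \cite{RY},
\[
dL^{x+}(Y)-dL^{x-}(Y)=2\,\I_{Y=x}(d\ell^--d\ell^+)\leq2d\ell^2 .
\]
Lemma \ref{lem5.3} now gives $dL^{x+}(Y)\wedge dL^{x-}(Y)\wedge(dL^{x+}(Y)-dL^{x-}(Y))^+=0$. The negative part is treated by replacing $(B,Y,x)$ with $(-B,-Y,-x)$.
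\end{proof}

Let $X$ now be a strongly embeddable diffusion as in Theorem \ref{thm2.1}. By (\ref{1.2}), $|dA|=\int|\mu|(dx)\,dL^x(X)$. By regularity, $\PP(L^x_\infty(X)>0)>0$ for every $x\in J$.

Suppose that $\mu$ has a nonzero singular continuous part. Let $\rho\neq0$ be the restriction of the total variation of that part to a compact interval. Then $\int\rho(dx)dL^x(X)$ is nonzero with positive probability, and it is dominated by $|dA|$. This contradicts Theorem \ref{thm2.3}(i).

Suppose that $a=\mu(\{x\})\neq0$. Then $L^{x\pm}(X)=(1\pm a)L^x(X)$, with $|a|<1$. This contradicts Theorem \ref{thm2.3}(ii). Hence $\mu$ is absolutely continuous, and Theorem \ref{thm2.1} is proved. \qed

\section{Auxiliary Lemmas}\label{sec:5}
Let $\Sigma$ be the class of nonnegative continuous $\F$--adapted processes of the form $H=N+\ell$. Here $N$ is a martingale which is square integrable at each time, $\ell$ is continuous and nondecreasing, $N_0=\ell_0=0$, and $d\ell$ is carried by $\{H=0\}$. Put $g_u=\sup\{v<u:H_v=0\}$, with $g_0=0$. The balayage formula (Theorem VI.4.2 in \cite{RY}) says that for bounded predictable $k$,
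\begin{equation}\label{5.1}
k_{g_t}H_t=\int_0^tk_{g_u}\,dN_u+\int_0^tk_u\,d\ell_u,
\qquad\text{and so}\qquad\E[k_{g_t}H_t]=\E\int_0^tk\,d\ell .
\end{equation}
It remains valid in any larger filtration in which $B$ is a Brownian motion.

A \emph{loop process} is a nonnegative continuous $\F$--adapted process $H$ with $H_0=0$ such that, for a fixed sign $\kappa\in\{-1,1\}$, the process $H-\kappa B$ is constant on every interval on which $H>0$.

\begin{lem}\label{lem5.1}
A loop process belongs to $\Sigma$, with $N=\kappa\int\I_{H>0}\,dB$ and $\ell=\frac12L^{0+}(H)$.
\end{lem}

\begin{proof}
Let $a>0$. From each visit of $H$ to $a$ until its next visit to $0$, the process $H$ moves as $\kappa B$. Outside these intervals, $(H-a)^+=0$. By Tanaka's formula, $(H-a)^+-\kappa\int\I_{H>a}dB$ is continuous and nondecreasing, and it increases only on $\{H=a\}$. As $a\downarrow0$, both terms converge locally uniformly in probability. This gives the decomposition. The last identity is Tanaka's formula for $H=H^+$.
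\end{proof}

For $\alpha\in(0,1)$ put $B'=\alpha B+\sqrt{1-\alpha^2}\,\tilde B$, where $\tilde B$ is an independent Brownian motion. Both $B$ and $B'$ are Brownian motions in their joint filtration, and the pair is exchangeable. For a functional $F=F(B)$ we write $F'=F(B')$. If $F$ takes values in a Polish space, then by Lusin's theorem
\begin{equation}\label{5.2}
F'\to F\quad\text{in probability as }\alpha\uparrow1 .
\end{equation}
We also use Nelson's hypercontractive inequality \cite{Ne}, in the form
\begin{equation}\label{5.3}
\PP(B\in E,\,B'\in E)\leq\PP(B\in E)^{2/(1+\alpha)} .
\end{equation}

The next two lemmas are a version of Tsirelson's argument \cite{T,BEKSY}. We give the short proofs.

\begin{lem}\label{lem5.2}
For $H\in\Sigma$ and $t>0$,
\[
\E\ell_t\leq2\liminf_{\alpha\uparrow1}\E\int_0^t\I_{H_u>0}\,d\ell'_u .
\]
\end{lem}

\begin{proof}
By (\ref{5.1}), $\E[H_t;\,g_t=u]=0$ for every $u$. So the law of $g_t$ on $\{H_t>0\}$ has no atoms. Partition $[0,t]$ into intervals $I_i$, and put $q_i=\PP(H_t>0,\,g_t\in I_i)$. From (\ref{5.3}),
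\[
\PP(H_tH'_t>0,\,g_t=g'_t)\leq\sum_iq_i^{2/(1+\alpha)}\leq\max_iq_i^{(1-\alpha)/(1+\alpha)} .
\]
Refining the partition shows that this probability is zero. If $H_tH_t'>0$ and $g_t<g'_t$, then $H_{g'_t}>0$. Hence, almost surely,
\[
H_t\wedge H'_t\leq H'_t\,\I_{H_{g'_t}>0}+H_t\,\I_{H'_{g_t}>0}.
\]
Apply (\ref{5.1}) in the joint filtration. By exchangeability,
\[
\E[H_t\wedge H'_t]\leq2\,\E\int_0^t\I_{H_u>0}\,d\ell'_u .
\]
By (\ref{5.2}), the left side tends to $\E H_t=\E\ell_t$.
\end{proof}

\begin{lem}\label{lem5.3}
Let $H^1,H^2,H^3\in\Sigma$ satisfy $H^iH^j=0$ for $i\neq j$. Then their increasing parts satisfy $d\ell^1\wedge d\ell^2\wedge d\ell^3=0$ almost surely.
\end{lem}

\begin{proof}
Denote this minimum by $dK$, and write $dK=k^id\ell^i$ with $k^i$ predictable and $0\leq k^i\leq1$. By (\ref{5.1}), $k^i_{g^i}H^i$ belongs to $\Sigma$ and has increasing part $K$. Summing Lemma \ref{lem5.2} over $i$ gives
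\[
3\,\E K_t\leq2\liminf_{\alpha\uparrow1}\E\int_0^t\sum_i\I_{H^i_u>0}\,dK'_u\leq2\,\E K_t .
\]
Thus $K=0$.
\end{proof}

We conclude with the estimate which excludes a Cantor part.

\begin{lem}\label{lem5.4}
Let $H$ be a loop process with increasing part $\ell$. Let $\rho$ be a finite atomless measure on $\R$, and put $\Lambda=\int L^x(B)\,\rho(dx)$. Then $d\ell$ and $d\Lambda$ are almost surely mutually singular.
\end{lem}

\begin{proof}
Fix $t>0$. It is enough to show that the finite measures $\PP\otimes d\ell$ and $\PP\otimes d\Lambda$ are mutually singular on the predictable $\sigma$--field over $[0,t]$. Suppose that they are not. Then there are a predictable set $G$ and a constant $c$ such that
\[
0\neq\I_G\,(\PP\otimes d\ell)\leq c\,(\PP\otimes d\Lambda).
\]
Since $\ell$ and $\Lambda$ are predictable, $\I_Gd\ell\leq c\,d\Lambda$ almost surely. By (\ref{5.1}), $\I_G(g)H$ is a loop process with increasing part $\int\I_Gd\ell$. So we may assume that $d\ell\leq c\,d\Lambda$ on $[0,t]$, and it remains to prove that $\E\ell_t=0$.

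We first bound the time which $H$ spends near zero. Let $E\subset\R$ be a Borel set, and consider the loop process $H^E=\I_E(B_g)H$. For $a>0$, Tanaka's formula and (\ref{5.1}) give
\[
\E L^a_t(H^E)=2\,\E(H^E_t-a)^+\leq2\,\E\int_0^t\I_E(B)\,d\ell\leq2c\sqrt t\,\rho(E),
\]
where we used $\E L^x_t(B)\leq\sqrt t$. By the occupation formula, we obtain the following inequality between measures on $\R\times(0,\infty)$:
\[
\E\int_0^t\I_{B_{g_u}\in dy,\;H_u\in da}\,du\leq2c\sqrt t\;\rho(dy)\,da .
\]
On $\{H_u>0\}$ we have $B_u=B_{g_u}+\kappa H_u$. Hence, for every Borel $f\geq0$ and every $\eta>0$,
\begin{equation}\label{5.4}
\E\int_0^t\I_{0<H_u<\eta}\,f(B_u)\,du\leq2c\sqrt t\;\omega(\eta)\int f(y)\,dy,
\end{equation}
where $\omega(\eta)=\sup_x\rho([x,x+\eta])$.

Next, we estimate the right side in Lemma \ref{lem5.2}. Let $\varphi_v$ be the centered Gaussian density with variance $v$, and fix $u_0\in(0,t)$. The variable $\Lambda'_u$ is the limit in $L^1$, as $v\downarrow0$, of $\int_0^u(\rho*\varphi_v)(B'_w)dw$. Given $B$, the variable $B'_w$ is Gaussian with mean $\alpha B_w$ and variance $(1-\alpha^2)w$. Therefore, on $[u_0,t]$,
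\[
\E[d\Lambda'_u\,|\,B]=(\rho*\varphi_{(1-\alpha^2)u})(\alpha B_u)\,du\leq f(B_u)\,du,
\]
where $f(y)=\sqrt{t/u_0}\,(\rho*\varphi_{(1-\alpha^2)t})(\alpha y)$. The integral of $f$ is $\alpha^{-1}\sqrt{t/u_0}\,\rho(\R)$. Since $H$ is a functional of $B$ and $d\ell'\leq c\,d\Lambda'$, the estimate (\ref{5.4}) yields
\begin{equation}\label{5.5}
\E\int_{u_0}^t\I_{0<H_u<\eta}\,d\ell'_u\leq\frac{2c^2t\,\rho(\R)}{\alpha\sqrt{u_0}}\;\omega(\eta).
\end{equation}
The measure $d\ell'$ is carried by $\{H'=0\}$. Thus, by (\ref{5.2}) and the integrability of $\ell_t$,
\begin{equation}\label{5.6}
\E\int_0^t\I_{H_u\geq\eta}\,d\ell'_u\leq\E\Big[\ell'_t;\ \sup_{u\leq t}|H_u-H'_u|\geq\eta\Big]\longrightarrow0\quad\text{as }\alpha\uparrow1 .
\end{equation}
From Lemma \ref{lem5.2}, (\ref{5.5}) and (\ref{5.6}) we obtain
\[
\E\ell_t\leq2\,\E\ell_{u_0}+\frac{4c^2t\,\rho(\R)}{\sqrt{u_0}}\;\omega(\eta).
\]
Since $\rho$ is finite and atomless, $\omega(\eta)\to0$ as $\eta\downarrow0$. Letting $\eta\downarrow0$ and then $u_0\downarrow0$ gives $\E\ell_t=0$.
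\end{proof}

\section{Examples}\label{sec:6}
\subsection{Stochastic differential equations}
Consider $dX=b(X)dt+\sigma(X)dW$ on $J$, with $X_0=0$. Assume the Engelbert--Schmidt conditions: $\sigma$ does not vanish, and $(1+|b|)/\sigma^2$ is locally integrable. Then $\mu(dx)=b\sigma^{-2}dx$, and Theorem \ref{thm2.1} gives the following.

\begin{cor}
If the solution does not leave $J$ in finite time, then it is strongly embeddable, with $\tau_0=0$.
\end{cor}

Up to a translation, this includes Ornstein--Uhlenbeck processes, geometric Brownian motions with any drift, and Bessel processes of dimension at least two started away from zero. It also includes $\sigma=1$ with a drift $b$ which is integrable but not square integrable on any interval. In that case the law of $X$ is not absolutely continuous with respect to Wiener measure on any time interval, so Theorem \ref{thm2.2} alone does not apply.

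\subsection{Functions of Brownian motion}
Let $q:\R\to\R$ be increasing and bi--Lipschitz, with $q(0)=0$, and let $W$ be a Brownian motion. Then $q(W)$ is a diffusion with scale function $q^{-1}$. By \cite{CJPS} and Monroe's theorem, it has a randomized embedding if and only if $q'$ has a version which is locally of bounded variation. Theorem \ref{thm2.1} shows exactly what the randomization adds.

\begin{cor}
The process $q(W)$ is strongly embeddable if and only if $q'$ has a locally absolutely continuous version.
\end{cor}

For example, let $c$ be the Cantor function, extended by $0$ to the left and by $1$ to the right, and put $q(x)=x+\int_0^xc(y)dy$. Then $q$ is convex and continuously differentiable. The process $q(W)$ is a submartingale with jointly continuous local times, and it generates the filtration of $W$. Still, it is not strongly embeddable.

\subsection{Strong solutions and filtrations}
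Skew Brownian motion, with $\mu=a\delta_0$ and $0<|a|<1$, is the strong solution of its equation \cite{HS}. By Theorem \ref{thm2.1} it is not strongly embeddable. In the other direction, there is a law equivalent to Wiener measure under which the canonical filtration is not Brownian \cite{DFST}. By Theorem \ref{thm2.2} this law is strongly embeddable. Thus generating a Brownian filtration is neither necessary nor sufficient for an embedding without extra randomness.

\end{document}
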